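# Charging effects in the ac conductance of a double barrier resonant tunneling structure beyond the self-consistent approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The ac conductance of a double barrier resonant tunneling structure (DBRTS) is usually calculated by replacing the well charge with its mean value and linearizing about a steady state that is assumed to be reached. We remove both assumptions for a well with $M$ transverse modes, a constant level width and the full quantum charging energy. If the dc equation has a unique, nondegenerate solution, the self-consistent conductance gives the exact current per mode up to $O(v^2+\ln M/M)$, where $v$ is the ac amplitude. The bound is uniform in time and frequency after an exponential transient. It holds for every charging strength, temperature and initial state of the well. Uniqueness is necessary for the underlying bound on the well potential. We also find exactly when the total current equals the average of the conduction currents, and show that in a bistable device the self-consistent conductance can diverge at a real frequency before the turning point of the dc curve.

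## I. INTRODUCTION

Charge stored in the well of a DBRTS shifts the resonant level and induces displacement currents in the contacts. Anantram [1], building on references [2,3], included both effects through two capacitances $C_1$ and $C_2$. He obtained a formula for the ac conductance at finite bias and frequency. He concluded that averaging the two conduction currents requires equal and large capacitances. Later work developed the self-consistent theory for general conductors [4] and for diodes at high frequency [5].

These calculations treat the well charge as a number, although it is an operator. They also presume that the device settles into the steady state about which they linearize. This is not obvious, since charge feedback has repeatedly been proposed as a source of oscillations at fixed bias [6,7].

Formal expansions in the inverse number of channels give the self-consistent theory at leading order [8]. A recent large-$M$ saddle point study [9] treats essentially our Hamiltonian, with attractive coupling. Neither work bounds the error or proves that the saddle point is reached. Convergence to a steady state has been proved for weak interactions, both for many-body dynamics [10] and for Hartree dynamics [11]. Reference [11] lists strong interactions as an open problem. Rigorous mean-field limits for open systems [12] concern Markovian dynamics, whereas a Fermi sea has memory.

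In this paper we work with the exact operator equations. *We find that the self-consistent ac conductance describes the many-body device at all long times, with an error that vanishes with increasing area, whenever the dc solution is unique and nondegenerate.* The charging need not be weak, and the differential conductance may be negative. The proof adapts Popov's frequency method from control theory [13] to the Heisenberg equations. In one respect our model is narrower than that of reference [1]: the tunneling rates do not depend on energy.

Section II defines the model, states the main theorem and proves it. Section III settles when current averaging is valid. Section IV treats analytic examples, including the bistable regime, and Section V concludes.

## II. MODEL

### A. Hamiltonian

We set $\hbar=e=1$. The well has one resonant level in each of $M\ge2$ transverse modes, spin included. Transverse energy is conserved and can be omitted. An ac voltage $v(t)$ is applied to contact 1, and $H=H_D+H_C+H_{CD}$ with

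$$
\begin{aligned}
H_D&=[\epsilon_0+\alpha_2v(t)]N+\frac{N(N-1)}{2C},\qquad N=\sum_m d_m^\dagger d_m,\\
H_C&=\sum_{j,m}\int dE\,[E+\delta_{j1}v(t)]\,c_{jm}^\dagger(E)c_{jm}(E),\\
H_{CD}&=\sum_{j,m}\sqrt{\Gamma_j/2\pi}\int dE\,[c_{jm}^\dagger(E)d_m+\text{h.c.}].
\end{aligned}\tag{2.1}
$$

Here $j=1,2$ labels the contacts, and

$$
C=C_1+C_2,\quad \alpha_1=\frac{C_2}{C},\quad \alpha_2=\frac{C_1}{C},\quad \Gamma=\Gamma_1+\Gamma_2=2\gamma,\quad U=\frac MC .
$$

The charging strength $U$ does not depend on the device area.

The incoming channels $(j,m)$ are independent and number conserving, with occupations $0\le f_{jm}(E)\le1$. For example, they may be Fermi functions at any temperature, including zero, cut off at the band edges. The dc bias is contained in $\epsilon_0$ and $f_{jm}$. The initial state of the well is arbitrary and may be correlated with the contacts.

Define the supply functions and the static occupations by

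$$
h_j=\frac{\Gamma_j}{\Gamma M}\sum_mf_{jm},\qquad
n_j(\epsilon)=\frac{\gamma}{\pi}\int\frac{h_j(E)\,dE}{(E-\epsilon)^2+\gamma^2},\qquad n=n_1+n_2 .
\tag{2.2}
$$

The dc self-consistency equation for the level position is

$$
\Phi(\epsilon)\equiv\epsilon-Un(\epsilon)=\epsilon_0 .\tag{2.3}
$$

Let $\epsilon_*$ be a solution. We assume that all $f_{jm}(E)$ vanish for $|E-\epsilon_*|>B$, for some finite $B$. Put

$$
\delta=\inf_{\epsilon\ne\epsilon_*}\frac{\Phi(\epsilon)-\Phi(\epsilon_*)}{\epsilon-\epsilon_*}.\tag{2.4}
$$

The quotient is continuous and tends to 1 at infinity. Hence $\delta>0$ if and only if $\epsilon_*$ is the only solution of (2.3) and $\Phi'(\epsilon_*)\neq0$. This concerns one value of the bias, so the device may be bistable at others.

The deviation of the well potential from its dc value is the operator

$$
Y=U\,[N/M-n(\epsilon_*)],\qquad \|Y\|\le U .
$$

### B. ac Conductance

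**Total current:** Let $I_j$ be the conduction current from contact $j$ into the well. Adding the displacement current $-\alpha_2\dot N$ to $I_1$ gives the total current $I=\alpha_1I_1-\alpha_2I_2$. As in reference [1], we omit the purely geometric term $(C_1C_2/C)\dot v$. The self-consistent dc current is

$$
I_{dc}=M[\Gamma_2n_1(\epsilon_*)-\Gamma_1n_2(\epsilon_*)].
$$

**Self-consistent conductance:** With $s=-i\omega$, define

$$
\chi_j(s)=-\frac{\Gamma}{\pi}\int\frac{h_j(E)\,(E-\epsilon_*)\,dE}{[(E-\epsilon_*)^2+\gamma^2]\,[(E-\epsilon_*)^2+(s+\gamma)^2]},
\tag{2.5}
$$

and let $\chi=\chi_1+\chi_2$ and $P=\alpha_1\chi_1-\alpha_2\chi_2$. The conductance matrix without charging is $g_{jl}=M[(s+\Gamma)\chi_j\delta_{jl}-\Gamma_j\chi_l]$. Inserting it into the formula of reference [1] gives

$$
\frac{G(\omega)}{M}=(s+\Gamma)(\alpha_1^2\chi_1+\alpha_2^2\chi_2)-P\,\frac{\alpha_1\Gamma_1-\alpha_2\Gamma_2+U(s+\Gamma)P}{1+U\chi}.
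\tag{2.6}
$$

Our main result relates this expression to the exact dynamics.

**Theorem 1.** *Suppose $\delta>0$. There are constants $c,\lambda>0$, depending only on $\Gamma,U,B,\delta$, with the following property. For every $M$, every initial state of the well, every real $\omega$ and every drive $v(t)=\mathrm{Re}(v_0e^{-i\omega t})$ with $|v_0|\le U$, the evolution under (2.1) satisfies, for all $t\ge0$,*

$$
\langle Y(t)^2\rangle\le c\left(|v_0|^2+\frac{\ln M}{M}+e^{-2\lambda t}\right),
\tag{2.7}
$$

$$
\frac1M\Big|\langle I(t)\rangle-I_{dc}-\mathrm{Re}\big[G(\omega)v_0e^{-i\omega t}\big]\Big|
\le c\left(|v_0|^2+\frac{\ln M}{M}+e^{-\lambda t}\right).
\tag{2.8}
$$

*The function $G$ has no pole in $\mathrm{Im}\,\omega\ge0$.*

*Conversely, if (2.3) has a second solution, then (2.7) with $v_0=0$ fails for every choice of $c,\lambda$ independent of $M$, the $h_j$ being held fixed.*

The bound (2.7) is on a second moment. It therefore also excludes self-oscillations with a random phase, which would be invisible in $\langle I\rangle$.

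### C. Calculation of the Many-Body Current

We measure energies from $\epsilon_*$ and write $\kappa^2=\ln M/M$. The letter $c$ and all $O(\cdot)$ terms involve constants that depend only on $\Gamma,U,B,\delta$. We represent the state by a vector $\Omega$, purifying it if it is mixed. Scalar products are linear in the second argument.

**Equations of motion:** A gauge transformation removes $\alpha_2v$ from the well and leaves the contacts at potentials $u_1=\alpha_1v$ and $u_2=-\alpha_2v$. The incoming fields are

$$
\xi_{jm}(t)=e^{-i\int_0^tu_j}\int\frac{dE}{\sqrt{2\pi}}\,c_{jm}(E)e^{-iEt},\qquad \|\xi_{jm}(t)\Omega\|^2\le B/\pi .
$$

For constant $\Gamma_j$, the contact field at the well is $\xi_{jm}-\frac i2\sqrt{\Gamma_j}\,d_m$. This gives the standard input–output form [14] of the Heisenberg equations. For any function $F$ of $N$,

$$
\dot d_m=-(iY+\gamma)d_m-i\sum_j\sqrt{\Gamma_j}\,\xi_{jm},\tag{2.9}
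$$

$$
\dot F=\sum_{j,m}\Big\{i\sqrt{\Gamma_j}\,\xi_{jm}^\dagger[F(N+1)-F(N)]d_m+\text{h.c.}\Big\}-\Gamma N[F(N)-F(N-1)],
\tag{2.10}
$$

$$
I_j=\sum_m\big(i\sqrt{\Gamma_j}\,\xi_{jm}^\dagger d_m+\text{h.c.}\big)-\Gamma_jN .\tag{2.11}
$$

These equations are exact for (2.1). They are causal: $\xi_{jm}(t')$ and its adjoint anticommute with every $d_{m'}(t)$ and $d^\dagger_{m'}(t)$ when $t'>t$.

Let $W(t,t')$ be the unitary solution of $\partial_tW=-iY(t)W$ with $W(t',t')=1$, and write $W_\tau=W(t,t-\tau)$. Equation (2.9) integrates to

$$
d_m(t)\Omega=e^{-\gamma t}W(t,0)d_m(0)\Omega-i\sum_l\sqrt{\Gamma_l}\int_0^td\tau\,e^{-\gamma\tau}\,W_\tau\,\xi_{lm}(t-\tau)\Omega .
\tag{2.12}
$$

**Factorization:** The first step separates the contacts from the well, with an error that does not grow in time.

**Lemma 1.** *Let $X$ be a bounded even operator built from well operators at times up to $t$. For $t'\le t$,*

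$$
\Big|\frac1M\sum_m\Big[\langle\xi_{jm}^\dagger(t)X\xi_{lm}(t')\rangle-\langle\xi_{jm}^\dagger(t)\xi_{lm}(t')\rangle\langle X\rangle\Big]\Big|
\le c\Big(\kappa\|X^\dagger\Omega\|+\frac{\|X\|}{M}\Big).
$$

*Proof.* Let $p=\lceil\log_2M\rceil$ and

$$
r(E)=1-\Big(\frac{iE}{2B+iE}\Big)^p .
$$

Define $\zeta_m$ like $\xi_{jm}(t)$, but with the extra factor $r(E)$ under the integral. It has three properties.

(i) The function $r$ is a linear combination of $(2B+iE)^{-k}$ for $1\le k\le p$. Thus $\zeta_m$ is a superposition of the fields $\xi_{jm}(t+\sigma)$ with $\sigma>0$. By causality, $\zeta_m^\dagger$ commutes with $X$.

(ii) For $|E|\le B$ we have $|1-r|\le2^{-p}\le1/M$. Hence $\|(\zeta_m-\xi_{jm}(t))\Omega\|\le\sqrt{B/\pi}/M$.

(iii) We have $|r|\le\min(2,2pB/|E|)$. Hence $\|\zeta_m\|^2=\int|r|^2dE/2\pi\le8pB/\pi$.

By (ii), replacing $\xi_{jm}^\dagger(t)$ with $\zeta_m^\dagger$ in both terms costs at most $2B\|X\|/\pi M$. By (i), what remains is

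$$
\Big(X^\dagger\Omega,\ \frac1M\sum_m\rho_m\Big),\qquad
\rho_m=\big[\zeta_m^\dagger\xi_{lm}(t')-\langle\zeta_m^\dagger\xi_{lm}(t')\rangle\big]\Omega .
$$

Different modes are independent, so the $\rho_m$ are mutually orthogonal. By (iii), $\|\rho_m\|^2\le8pB^2/\pi^2$. Therefore $\|M^{-1}\sum_m\rho_m\|\le c\kappa$. ∎

For $Z=1$ or $Z=Y(t)$, define

$$
T_j[Z]=\frac{2i\sqrt{\Gamma_j}}{M}\sum_m\langle\xi_{jm}^\dagger(t)Z\,d_m(t)\rangle,\qquad
k_j(\tau)=\frac{e^{-\gamma\tau}}{\pi}\int h_j(E)e^{iE\tau}dE .
$$

We insert (2.12) and apply Lemma 1. With $\varphi_j=\int_{t-\tau}^tu_j$, the result is

$$
T_j[Z]=\int_0^td\tau\,\Big\{\Gamma k_j(\tau)e^{i\varphi_j}\langle ZW_\tau\rangle+e^{-\gamma\tau}O\big(\kappa w_Z+M^{-1}\big)\Big\}+O(e^{-\gamma t}).
\tag{2.13}
$$

For $Z=Y$ we take $X=YW_\tau$, and then $w_Y=\|W_\tau^\dagger Y\Omega\|=\|Y\Omega\|$. For $Z=1$ we take $X=W_\tau-1$, since constants drop out of Lemma 1, and then $w_1=\|(W_\tau^\dagger-1)\Omega\|$.

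**Stability estimate:** Put $K_j(\sigma)=-i\int_\sigma^\infty k_j(\tau)d\tau$, $k=k_1+k_2$ and $K=K_1+K_2$. Then $|K(\sigma)|\le(2B/\pi\gamma)e^{-\gamma\sigma}$. From (2.2), $\mathrm{Re}\int_0^\infty k_j(\tau)e^{-iE\tau}d\tau=n_j(E)$. Integration by parts gives

$$
1-U\,\mathrm{Re}\int_0^\infty K(\sigma)e^{-iE\sigma}d\sigma=1-U\frac{n(E)-n(0)}{E}=\frac{\Phi(E)-\Phi(0)}{E}\ge\delta .
\tag{2.14}
$$

This identity turns uniqueness of the dc solution into a bound at every frequency. Choose

$$
\lambda=\min\Big\{\frac\gamma4,\ \frac{\delta}{2}\Big(\frac1\Gamma+\frac{4UB}{\pi\gamma^3}\Big)^{-1}\Big\}.
$$

**Lemma 2.** *Let $b(t)$, $t\ge0$, be continuous with values in a Hilbert space. Suppose that $q=\|b\|^2$ satisfies, with $F_1,F_2\ge0$,*

$$
\frac{\dot q}{2\Gamma}+q\le U\,\mathrm{Re}\int_0^tK(\sigma)\,\big(b(t),b(t-\sigma)\big)\,d\sigma+F_1\sqrt q+F_2 .
$$

*Then*

$$
q(t)\le e^{-2\lambda t}q(0)+2\Gamma\int_0^te^{-2\lambda(t-t')}\Big[\frac{F_1(t')^2}{2\delta}+F_2(t')\Big]dt' .
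$$

*Proof.* Multiply by $e^{2\lambda t}$ and integrate over $[0,T]$. Let $b_\lambda=e^{\lambda t}b$ on this interval and zero elsewhere, and let $K_\lambda=e^{\lambda\sigma}K$. With norms and scalar products in $L^2(dt)$,

$$
\frac{e^{2\lambda T}q(T)-q(0)}{2\Gamma}+\Big(1-\frac\lambda\Gamma\Big)\|b_\lambda\|^2-U\,\mathrm{Re}(b_\lambda,K_\lambda*b_\lambda)\le\int_0^Te^{2\lambda t}(F_1\sqrt q+F_2)\,dt .
$$

By Plancherel's theorem and (2.14),

$$
\|b_\lambda\|^2-U\,\mathrm{Re}(b_\lambda,K*b_\lambda)\ge\delta\|b_\lambda\|^2 .
$$

Also $\int_0^\infty|K_\lambda-K|\,d\sigma\le4B\lambda/\pi\gamma^3$. With our choice of $\lambda$, the two quadratic terms on the left therefore total at least $\frac\delta2\|b_\lambda\|^2$. The inequality $F_1\sqrt q\le\frac\delta2q+F_1^2/2\delta$ completes the proof. ∎

**Fluctuations of the well potential:** Let $q=\langle Y^2\rangle$. We use (2.10) with $F=Y^2$, for which $F(N+1)-F(N)=(2Y+1/C)/C$. Since $1/C=U/M$, $N/C=Y+Un(0)$ and $|T_j[1]|\le c$,

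$$
\frac{\dot q}{2\Gamma}+q=\frac U\Gamma\sum_j\mathrm{Re}\,T_j[Y]-Un(0)\langle Y\rangle+O(M^{-1}).
\tag{2.15}
$$

Introduce the vectors

$$
\psi(t)=W(t,0)^\dagger\Omega,\qquad b(t)=W(t,0)^\dagger Y(t)\Omega,
$$

and set $\psi=\Omega$, $b=0$ for $t<0$. They satisfy exactly

$$
\dot\psi=ib,\qquad \|b\|^2=q,\qquad \langle YW_\tau\rangle=\big(b(t),\psi(t-\tau)\big),\qquad \langle Y\rangle=\big(b(t),\psi(t)\big).
$$

These relations do not require the operators $Y(t)$ at different times to commute.

We now substitute (2.13) into (2.15). Replacing $e^{i\varphi_j}$ by 1 costs $O(|v_0|\sqrt q)$. Extending the $\tau$ integral to infinity costs $O(e^{-\gamma t})$. Because $n(0)=\mathrm{Re}\int_0^\infty k$ and $\langle Y\rangle$ is real, the main term is

$$
U\,\mathrm{Re}\int_0^\infty k(\tau)\big(b(t),\psi(t-\tau)-\psi(t)\big)d\tau .
$$

Using $\psi(t-\tau)-\psi(t)=-i\int_0^\tau b(t-\sigma)d\sigma$, we obtain

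$$
\frac{\dot q}{2\Gamma}+q=U\,\mathrm{Re}\int_0^tK(\sigma)\big(b(t),b(t-\sigma)\big)d\sigma+O\Big((\kappa+|v_0|)\sqrt q+M^{-1}+e^{-\gamma t}\Big).
\tag{2.16}
$$

Lemma 2 and $q(0)\le U^2$ now give

$$
q(t)\le cR(t),\qquad R(t)=|v_0|^2+\kappa^2+e^{-2\lambda t}.
$$

This is (2.7).

**Conduction currents:** Let $y=\langle Y\rangle$. The definition of $W$ implies

$$
W_\tau=1-i\int_{t-\tau}^tY(t_1)dt_1-\int_{t-\tau}^tdt_1\int_{t-\tau}^{t_1}dt_2\,Y(t_1)W(t_1,t_2)Y(t_2).
$$

In the last term a factor $Y$ stands at each end, so the Cauchy–Schwarz inequality bounds its mean in terms of $q$. On $[t-\tau,t]$ we have $q\le ce^{2\lambda\tau}R(t)$. Hence

$$
e^{i\varphi_j}\langle W_\tau\rangle=1+i\int_{t-\tau}^t(u_j-y)\,dt_1+O(\tau^2e^{2\lambda\tau}R).
$$

Similarly, $W_\tau^\dagger-1=i\int_{t-\tau}^tW(t_1,t-\tau)^\dagger Y(t_1)dt_1$ gives $w_1\le c\tau e^{\lambda\tau}\sqrt R$. Since $2\lambda\le\gamma/2$, these errors are integrable against $e^{-\gamma\tau}$.

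Let $L_j=\mathrm{Re}\,K_j$ and $L=L_1+L_2$, and let $*$ denote convolution on $[0,t]$. Equations (2.11) and (2.13) become

$$
\frac{\langle I_j\rangle}{M}=\Gamma n_j(0)+\Gamma L_j*(y-u_j)-\Gamma_j\Big[n(0)+\frac yU\Big]+O(R).
\tag{2.17}
$$

The continuity equation $\dot N=I_1+I_2$ then gives

$$
\frac{\dot y}{\Gamma}+y=U\sum_jL_j*(y-u_j)+O(R).\tag{2.18}
$$

**Total current:** Direct integration shows that the Laplace transform of $L_j$ is $\tilde L_j(s)=-(1+s/\Gamma)\chi_j(s)$. The characteristic function of (2.18) is therefore

$$
D(s)=1+\frac s\Gamma-U\tilde L(s)=\Big(1+\frac s\Gamma\Big)[1+U\chi(s)].
$$

Averaging the equalities in (2.14) over $E=\pm\omega$, and restoring the origin of energy, gives

$$
\mathrm{Re}\,D(-i\omega)=\frac{\Phi(\epsilon_*+\omega)-\Phi(\epsilon_*-\omega)}{2\omega}.\tag{2.19}
$$

This is a finite difference of a dc curve, as in Tucker's theory of tunnel junctions [15]. Its right side is at least $\delta$. The function $\mathrm{Re}(1-U\tilde L)$ is bounded and harmonic in $\mathrm{Re}\,s>0$, so the minimum principle gives $\mathrm{Re}\,D\ge\delta$ throughout $\mathrm{Re}\,s\ge0$. Thus $G$ has no pole there.

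With the error dropped and the convolution extended to infinity, (2.18) has the harmonic solution $\mathrm{Re}(y_0e^{st})$, where

$$
y_0=\frac{UPv_0}{1+U\chi}=-\frac{U(\alpha_1\tilde L_1-\alpha_2\tilde L_2)v_0}{D}.
$$

The second form shows that $|y_0|\le c|v_0|$ uniformly in $\omega$.

The difference $z=y-\mathrm{Re}(y_0e^{st})$ obeys $\dot z/\Gamma+z=UL*z+O(R)$. We multiply by $z$ and apply Lemma 2 to the real scalar $b=z$, with $F_1=cR$ and $F_2=0$. This gives

$$
|z|\le c\,(|v_0|^2+\kappa^2+e^{-\lambda t}).
$$

By (2.17), the ac part of $\langle I_j\rangle/M$ equals, up to an error of the same order, a harmonic function with amplitude

$$
(s+\Gamma)\chi_j\,(u_{j0}-y_0)-\Gamma_jy_0/U,\qquad u_{10}=\alpha_1v_0,\quad u_{20}=-\alpha_2v_0 .
$$

Forming $\alpha_1\langle I_1\rangle-\alpha_2\langle I_2\rangle$ gives $I_{dc}$ and (2.6). This proves (2.8).

**Necessity of uniqueness:** Let $\epsilon'\neq\epsilon_*$ solve (2.3), and set $v_0=0$. Prepare the device by holding the level at $\epsilon'$, without interaction, for all $t<0$. Measure energies and $Y$ from $\epsilon'$. At $t=0$ the modes are independent and $\langle N\rangle=Mn(\epsilon')$, so $q(0)\le U^2/4M$.

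Equation (2.12) now holds with the $\tau$ integral running to infinity and no initial term, provided $W$ is built with $Y=0$ at negative times. Hence (2.16), whose derivation did not use $\delta>0$, holds without the term $e^{-\gamma t}$. It implies

$$
\dot q\le c'\big(\max_{t'\le t}q(t')+\kappa^2\big)
$$

with $c'$ independent of $M$. By Gronwall's inequality, $q\le c''\kappa^2e^{c't}$.

At $t=(\ln M)/2c'$ this tends to zero as $M\to\infty$, so the level is still at $\epsilon'$. Inequality (2.7) would place it at $\epsilon_*$. This contradiction completes the proof of Theorem 1. ∎

## III. EFFECT OF CHARGING ON THE ac CURRENT

The averaging procedure discussed in reference [1] neglects charging and takes $(I_1-I_2)/2$ as the total current. From the matrix $g_{jl}$, its conductance is

$$
G_{av}=\frac M2\big[(s+\Gamma)(\alpha_1\chi_1+\alpha_2\chi_2)-(\Gamma_1-\Gamma_2)P\big].
$$

Subtracting this from (2.6), we find that the error factorizes:

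$$
G-G_{av}=\frac{MP}{2(1+U\chi)}\Big\{(\alpha_1-\alpha_2)s+U\big[(s+2\Gamma_1)\chi_2-(s+2\Gamma_2)\chi_1\big]\Big\}.
\tag{3.1}
$$

**Proposition 2.** *The equality $G=G_{av}$ holds on an interval of frequencies if and only if one of the following holds identically in $s$:*

*(a) $C_2\chi_1=C_1\chi_2$;*

*(b) $C_1=C_2$ and $(s+2\Gamma_2)\chi_1=(s+2\Gamma_1)\chi_2$.*

*Proof.* Both $P$ and the expression in braces are analytic for $\mathrm{Re}\,s>-\gamma$. Their product vanishes on an interval only if one of them vanishes identically. The identity $P=0$ is (a). For large real $s$ we have $\chi_j=O(s^{-2})$, so the braces can vanish identically only if $\alpha_1=\alpha_2$. This gives (b). The converse is immediate from (3.1). ∎

Equation (3.1) tends to zero when $C_1=C_2$ and $U\to0$, which is the regime identified in reference [1]. Neither of these conditions is necessary, however, as Example 1 shows. When $\delta>0$, Theorem 1 makes (3.1) the error of averaging relative to the many-body current, to the accuracy (2.8).

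## IV. Examples

**Example 1.** *Zero bias:*

With equal occupations in the two contacts, $\chi_j=(\Gamma_j/\Gamma)\chi$. For $\chi\not\equiv0$, condition (a) becomes $C_1/C_2=\Gamma_1/\Gamma_2$, and (b) is a special case of it. Averaging is therefore exact precisely when the capacitances are in the ratio of the tunneling rates, whatever the total capacitance. The fully symmetric case was noted in reference [1].

**Example 2.** *Large bias:*

If the collector supplies no electrons, then $h_2=0$ and (2.6) reduces to

$$
G=M\,\frac{\alpha_1\chi\,(\alpha_1s+\Gamma_2)}{1+U\chi}.\tag{4.1}
$$

Theorem 1 applies to any emitter supply function at every bias with $\delta>0$. This includes single-valued stretches of negative differential conductance, where $\chi(0)<0$. In this model, the oscillations proposed in references [6,7] cannot persist at macroscopic amplitude at such a bias, however strong the charging.

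**Example 3.** *A bistable device:*

One might expect (2.6) to remain regular on every dc branch with $\Phi'>0$. By (2.19), a pole at real $\omega\ne0$ requires

$$
\Phi(\epsilon_*+\omega)=\Phi(\epsilon_*-\omega).
$$

That is, the two sidebands of the level must be dc solutions for a common value of $\epsilon_0$. We show that such poles occur for the triangular supply function of a three-dimensional emitter [16].

Measure energy from the emitter band edge. Take $h_2=0$, and $h_1=h_0(\mu-E)$ for $0<E<\mu$ and zero otherwise. Put $u=Uh_0$ and write $\epsilon$ for the operating level $\epsilon_*$. Raising the bias lowers $\epsilon$ along the high-current branch.

**Proposition 3.** *Fix $u>0$ and $\alpha_1>0$. Let $x$ be the positive root of $x=(1+u)\ln(1+x)$, and let*

$$
\epsilon_f^2=\frac{u\,\mu\Gamma}{2\pi(1+u)} .
$$

*As $\Gamma/\mu\to0$, the high-current branch has its turning point at $\epsilon\sim\epsilon_f$. At an earlier point $\epsilon_H$, where $\Phi'>0$, the conductance (4.1) has a pole at a real frequency $\omega_H$, with*

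$$
\epsilon_H\sim\epsilon_f\sqrt{1+x},\qquad \omega_H\sim\epsilon_f\sqrt x .\tag{4.2}
$$

*For $\epsilon$ slightly below $\epsilon_H$, the pole lies in $\mathrm{Im}\,\omega>0$. As $\epsilon$ decreases to $\epsilon_H$, $\inf_\omega\mathrm{Re}\,G\to-\infty$.*

*Proof.* Use units with $\mu\gamma=1$, so that the limit is $\gamma\to0$. From (2.2),

$$
\Phi'(\epsilon)=1-\frac{u}{\pi(\epsilon^2+\gamma^2)}+\frac u\pi\Big[\arctan\frac\epsilon\gamma+\arctan\frac{\mu-\epsilon}\gamma\Big]\ \longrightarrow\ 1+u-\frac{u}{\pi\epsilon^2}.
$$

This locates the turning point. Integrating (2.5) by parts gives

$$
\Gamma D=s+\Gamma-\frac{u}{\pi s}\ln\frac{\epsilon^2+(s+\gamma)^2}{\epsilon^2+\gamma^2}
+\frac{\Gamma u}{s}\int_0^s\Big[1-\frac1\pi\arctan\frac{\gamma+s'}{\epsilon}-\frac1\pi\arctan\frac{\gamma+s'}{\mu-\epsilon}\Big]ds' .
$$

The last term and its derivatives are $O(\gamma)$ on compact subsets of $|s|<\epsilon$.

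Define $\mathcal A=\mathrm{Re}\,D(-i\omega)$ and $\mathcal B=\Gamma\,\mathrm{Im}\,D(-i\omega)$. We evaluate $\mathcal A$ from (2.19) and $\mathcal B$ from the last display. On compact subsets of $0<\omega<\epsilon$ they converge, with their first derivatives, to

$$
\mathcal A_0=1+u-\frac{u}{\pi d},\qquad
\mathcal B_0=-\omega+\frac{u}{\pi\omega}\ln\Big(1+\frac{\omega^2}{d}\Big),\qquad d=\epsilon^2-\omega^2 .
$$

These vanish together at $d=\epsilon_f^2$, $\omega^2=x\epsilon_f^2$. At that point the Jacobian is

$$
J=\frac{\partial(\mathcal A_0,\mathcal B_0)}{\partial(\epsilon,\omega)}=2\epsilon\,(\partial_d\mathcal A_0)\,(\partial_\omega\mathcal B_0)_d<0 .
$$

The sign follows because $\partial_d\mathcal A_0>0$, while the concave function $(1+u)\ln(1+x)-x$ decreases through its positive root. The implicit function theorem gives a simple zero of $D$ obeying (4.2) for all small $\gamma$.

At this zero, $\Gamma\partial_sD=-\partial_\omega\mathcal B+i\Gamma\partial_\omega\mathcal A$. Following the zero $s_0(\epsilon)$, we find

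$$
\mathrm{Re}\,\frac{ds_0}{d\epsilon}=\frac{\Gamma\,[J+o(1)]}{|\Gamma\partial_sD|^2}<0 .
$$

The zero therefore enters $\mathrm{Re}\,s>0$ as $\epsilon$ decreases.

Since $\chi=-1/U$ at the zero, the residue of (4.1) in $s$ is

$$
-\frac{M\alpha_1(\alpha_1s+\Gamma_2)(s+\Gamma)}{U\,\Gamma\partial_sD}\ \sim\ -\frac{M\alpha_1^2\omega_H^2}{U\,(\partial_\omega\mathcal B_0)_\epsilon}.
$$

At fixed $\epsilon$, the ratio $\mathcal B_0/\omega$ increases with $\omega$, so $(\partial_\omega\mathcal B_0)_\epsilon>0$ at the zero. The residue thus has negative real part. Evaluating $G$ at $s=i\,\mathrm{Im}\,s_0$ as $\mathrm{Re}\,s_0\to0^-$ gives the last claim. ∎

For a sufficiently narrow resonance, the high-current branch is thus linearly unstable before its turning point for every $u>0$. The instability occurs at a frequency of order $\sqrt{\mu\Gamma}\gg\Gamma$. The condition $\delta>0$ in Theorem 1 cannot be replaced by $\Phi'(\epsilon_*)>0$, even for the absence of poles. We have not determined the nonlinear motion that follows the instability.

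**Experiments:** A GaAs well of area $1\,\mu\mathrm m^2$ with a Fermi energy of 50 meV has $M\approx1.4\times10^4$, so that $\ln M/M\approx7\times10^{-4}$. The constant $c$ has not been optimized and grows for narrow resonances. This figure therefore indicates a scale and is not an error bar.

For Proposition 3 with $u=1$, one has $x\approx2.5$ and $\omega_H\approx0.45\sqrt{\mu\Gamma}$. With $\mu=50$ meV and $\Gamma=0.5$ meV, this leading-order estimate is about 0.5 THz. It presumes an emitter edge that is sharp on the scale $\sqrt{\mu\Gamma}$. It also presumes that the total width changes little across that edge, as when $\Gamma_1\ll\Gamma_2$.

## V. CONCLUSIONS

We have derived the self-consistent ac conductance of a DBRTS from the many-body charging Hamiltonian, with an error bound that is uniform in time and holds at any charging strength. The only stability hypothesis is that the dc solution be unique and nondegenerate. With several dc solutions the bound on the well potential fails, and the self-consistent conductance can have a pole at a real frequency on a branch that appears stable in a static analysis. The validity of current averaging is decided by the factorization (3.1).

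The proof uses one energy-independent width common to all modes, so band edges enter only through the occupations. It determines the conductance for amplitudes between the scale $\ln M/M$ and the onset of nonlinearity. It does not address the limit $v_0\to0$ at fixed $M$, or Coulomb blockade in a well with few modes.
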